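# Computational Limits of Changepoint Detection over Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal on the vertices of a known graph is observed in Gaussian noise, and it is either constant or jumps across a sparse cut. The scan statistic for this problem is NP-hard to evaluate, but this leaves open whether some other fast test has comparable power on every graph. We show that none does, assuming the randomized exponential time hypothesis, and we determine the exponent of the worst-case loss. There is a family of $n$-vertex graphs on which a constant signal-to-noise ratio suffices for detection, yet no test running in time $2^{\sqrt n}$ succeeds throughout the family at ratio $n^{1/4-\delta}$. The $\chi^2$ test, which ignores the graph, succeeds at $4n^{1/4}$. For denoising, the minimax risk on the same graphs is at most $2$, while efficient estimators cannot achieve $n^{1-\delta}$. Polynomial gaps persist on graphs of bounded degree.

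## 1 Introduction

Many detection problems ask whether noisy measurements on a network hide a region of unusual activity. When the region may be any member of a combinatorial class, the standard procedure scans the class for the largest likelihood ratio (Addario-Berry et al., 2010; Arias-Castro et al., 2011). For regions with a sparse boundary, the scan contains the sparsest cut problem, and spectral and flow-based relaxations have been proposed in its place (Sharpnack, Rinaldo and Singh, 2012; Sharpnack, Krishnamurthy and Singh, 2013). These are nearly optimal on particular graphs. It has remained open whether any efficient test is nearly optimal on all graphs.

The hardness of the scan does not answer this question. A test need not evaluate a prescribed statistic, and it need not find the cut. Moreover, under the alternative it receives a noisy copy of the very cut that is hard to find. In this article we prove lower bounds against all tests and all estimators, from a standard worst-case hypothesis. The bounds match the performance of procedures that never look at the graph.

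**Contributions.** (1) We show that any test with detection radius $\eta$ can be used, with no samples from the alternative, to guess a vector having correlation of order $1/\eta$ with the signal. (2) We construct a circuit whose entire vector of wire values forms a list-decodable code of nearly optimal rate. (3) We deduce that the worst-case ratio between efficient and minimax performance has exponent exactly $1/4$ for testing and exactly $1$ for estimation (Corollary 9). On graphs of bounded degree the exponents are at least $1/8$ and $1/2$ (Corollary 11). (4) We show, unconditionally and on every graph, that a test for sparse bisections yields an approximation algorithm for finding them. To our knowledge, no lower bound against all efficient tests was previously known for this problem.

**Related Work.** The model below, and the expression of its constraint as a Rayleigh quotient of the Laplacian, are taken from Sharpnack, Rinaldo and Singh (2012). Sparsest cut is NP-hard (Matula and Shahrokhi, 1990), also without weights (Bonsma et al., 2012). Our graphs use the familiar device of passing to the complement, which exchanges sparse and dense cuts. When the number of boundary edges is constrained instead of the sparsity, efficient minimax estimators are known for graphs of bounded average degree (Fan and Guan, 2018).

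Computational lower bounds for detection usually rest on average-case assumptions, such as planted clique (Berthet and Rigollet, 2013; Ma and Wu, 2015) or the low-degree conjecture (Choi, Patil and Rinaldo, 2026). Zhang, Wainwright and Jordan (2014) use a worst-case assumption in sparse regression, for estimators whose output must be sparse. We place no restriction on the output.

Three ideas in the proof have precedents. Turning a distinguisher into a predictor by interpolation goes back to Yao (1982). Encoding an NP witness so that a weak approximation reveals it is due to Kumar and Sivakumar (1999); see also Sheldon and Young (2013). Our code reduces bias by taking products, as in Ta-Shma (2017). We analyze it by Maurey's empirical method, as used for restricted isometries by Rudelson and Vershynin (2008) and related to list decoding by Cheraghchi, Guruswami and Velingker (2013) and Wootters (2013).

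### 1.1 Problem Setup

Let $G=(V,E)$ be a connected, undirected, unweighted graph on $n$ vertices. We observe
$$y=\beta+\xi,\qquad \xi\sim N(0,I_n).$$
For a nonempty proper subset $C$ of $V$, with complement $\bar C$ and edge boundary $\partial C$, put
$$\operatorname{sp}(C)=\frac{n|\partial C|}{|C||\bar C|},\qquad \mathcal C(\rho)=\{C:\operatorname{sp}(C)\le\rho\}.$$
The null and alternative parameter sets are
$$\Theta_0=\{\mu\mathbf 1:\mu\in\mathbb R\},\qquad \Theta_1=\{\mu\mathbf 1+\nu\mathbf 1_C:\mu\in\mathbb R,\ \nu\ne0,\ C\in\mathcal C(\rho)\}.$$
With $K=I-\mathbf 1\mathbf 1^\top/n$, the signal-to-noise ratio is $\|K\beta\|$. We call the pair $(G,\rho)$ an *instance*.

**Definition.** A test $T$ has **radius** $\eta$ on an instance if $\mathbb P_\beta(T=1)\le1/3$ for all $\beta\in\Theta_0$, and $\mathbb P_\beta(T=1)\ge2/3$ for all $\beta\in\Theta_1$ with $\|K\beta\|\ge\eta$. An estimator $\hat\beta$ has **risk** $R$ if $\mathbb E_\beta\|\hat\beta-\beta\|^2\le R$ for all $\beta\in\Theta_0\cup\Theta_1$.

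An instance is *rigid* if $\mathcal C(\rho)=\{C_*,\bar C_*\}$, where $C_*$ and $\bar C_*$ have $n/2$ vertices each and induce connected subgraphs. Its *signal direction* is the unit vector $\theta=(\mathbf 1_{C_*}-\mathbf 1_{\bar C_*})/\sqrt n$.

An algorithm is a randomized machine that receives $(G,\rho)$ and may read the binary digits of $y$. Our assumption is the following.

**Randomized exponential time hypothesis (rETH).** For some $c>0$, no bounded-error randomized algorithm decides satisfiability of 3-CNF formulas on $k$ variables in time $O(2^{ck})$.

**Notation.** We write $L$ for the combinatorial Laplacian, so that for $s=\mathbf 1_C-\mathbf 1_{\bar C}$,
$$\operatorname{sp}(C)=\frac{s^\top Ls}{s^\top Ks}.\tag{1}$$
Norms are Euclidean, $\log$ is the natural logarithm, and $h$ is the binary entropy function in bits. We treat Gaussian sampling and real arithmetic as exact. Carrying a number of digits polynomial in the running time makes the resulting errors negligible in all of our reductions.

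## 2 Methods

A reduction from satisfiability faces two difficulties. First, it cannot sample from the alternative without knowing the hidden cut. Second, a test returns one bit, and that bit may depend on a small part of the signal. We deal with the first by a change of measure and with the second by coding.

**Lemma 1.** *Let $\theta\in\mathbb R^n$ be a unit vector and $\eta\ge1$. Suppose that a possibly randomized test satisfies $\mathbb P_0(T=1)\le1/3$ and $\mathbb P_{\eta\theta}(T=1)\ge2/3$. There is a procedure that does not know $\theta$, makes $\lceil576n\eta^2\rceil$ calls to $T$, and returns $v$ with $\|v\|\le1$ and*
$$\mathbb P\Big(\langle v,\theta\rangle\ge\frac1{24\eta}\Big)\ge\frac{e^{-2\eta^2}}{72\eta^2}.$$

*Proof.* Let $Z\sim N(0,I_n)$ and $\Psi(y)=\mathbb E\,T(y+Z/\sqrt2)$. Then
$$\nabla\Psi(y)=\sqrt2\,\mathbb E\big[T(y+Z/\sqrt2)Z\big],\qquad \|\nabla\Psi(y)\|\le\sqrt2\,\mathbb E(Z_1)_+<1.$$
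For $Y\sim N(0,I_n/2)$ we have $\mathbb E\,\Psi(t\theta+Y)=\mathbb P_{t\theta}(T=1)$. By the mean value theorem, some $t\in(0,\eta)$ satisfies
$$\mathbb E\langle\nabla\Psi(t\theta+Y),\theta\rangle\ge\frac1{3\eta}.$$
Let $\mathcal A=\{y:\langle\nabla\Psi(y),\theta\rangle\ge1/(6\eta)\}$. The gradient has norm at most one, so $\mathbb P(t\theta+Y\in\mathcal A)\ge1/(6\eta)$. The likelihood ratio of $t\theta+Y$ to $Y$ has second moment $e^{2t^2}$. The Cauchy–Schwarz inequality therefore gives
$$\mathbb P(Y\in\mathcal A)\ge\frac{e^{-2\eta^2}}{36\eta^2}.$$

The procedure draws $Y$ and averages $r=\lceil576n\eta^2\rceil$ conditionally independent copies of $\sqrt2\,T(Y+Z/\sqrt2)Z$. Call the average $\hat v$. Given $Y$, we have $\mathbb E\|\hat v-\nabla\Psi(Y)\|^2\le2n/r$, so the error is at most $1/(12\eta)$ with probability at least $1/2$. If this occurs and $Y\in\mathcal A$, then $\|\hat v\|\le2$ and $\langle\hat v,\theta\rangle\ge1/(12\eta)$. Return $v=\hat v/\max\{2,\|\hat v\|\}$. ∎

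**Lemma 2.** *Let $\theta$ be a unit vector. Suppose that $\mathbb E_\beta\|\hat\beta-\beta\|^2\le R$ at $\beta=4\sqrt R\,\theta$. If $\hat\beta$ is run on pure noise, then with probability at least $e^{-16R}/2$ it is nonzero and $\langle\hat\beta/\|\hat\beta\|,\theta\rangle\ge1/3$.*

*Proof.* Under $\mathbb P_\beta$, the event $\|\hat\beta-\beta\|\le2\sqrt R$ has probability at least $3/4$. On this event $\langle\hat\beta,\theta\rangle\ge2\sqrt R$ and $\|\hat\beta\|\le6\sqrt R$. By Cauchy–Schwarz, its probability under $\mathbb P_0$ is at least $(3/4)^2e^{-\|\beta\|^2}$. ∎

We pass from formulas to graphs through an intermediate object. A *spin system* of size $N$ is a list of homogeneous linear equations in $z\in\{\pm1\}^N$ with integer coefficients. The absolute values of the coefficients in each equation must sum to at most $6$, and each spin may occur in at most $\log^2N$ equations. The system is *rigid* if its solution set has the form $\{z_*,-z_*\}$.

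The basic equation is the *gate*
$$a+a'+a''=p+2w.\tag{2}$$
For any inputs $a,a',a''\in\{\pm1\}$, it has exactly one solution in $\{\pm1\}^2$. The *product spin* $p$ equals $aa'a''$, and $w$ is the majority of the inputs.

**Lemma 3.** *From a 3-CNF formula with $k$ variables and $O(k)$ clauses, one can efficiently build equations of the above form in $O(k)$ spins, each occurring at most three times. There are distinguished spins $z_0,\dots,z_k$ such that $z\mapsto(z_1,\dots,z_k)$ is a bijection from the solutions with $z_0=1$ to the satisfying assignments.*

*Proof.* Represent truth by $+1$ and literals by $\pm z_i$, repeating a literal in short clauses. For a clause with literals $l_1,l_2,l_3$, introduce four new spins and the equations
$$l_1+l_2+z_0=p+2w,\qquad w+l_3+z_0=p'+2w',\qquad w'=z_0.$$
When $z_0=1$, the gates force $w'=l_1\vee l_2\vee l_3$ and determine all four new spins. Finally, give each occurrence of a spin its own copy, and join the original and its copies in a path by equations $z-z'=0$. ∎

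The hidden cut will display every spin, including the auxiliary ones. It is therefore not enough for the outputs of a circuit to form a good code, since a test could use the intermediate wires instead. The following circuit avoids this problem.

Fix $\gamma\in(0,1/4]$ and put $\Gamma=\lceil4/\gamma^2\rceil$. The *encoder* starts from $b$ message spins $u\in\{\pm1\}^b$, which we regard as the product spins of layer $0$. For $1\le j\le\ell$, layer $j$ consists of $d_j=2^j\Gamma b$ gates. Each gate chooses its three inputs independently and uniformly among the product spins of layer $j-1$. The $m=2\sum_{j=1}^\ell d_j$ new spins are determined by $u$. We denote their values by $W(u)\in\{\pm1\}^m$.

**Proposition 4.** *There is a constant $c_\gamma$ such that, if $m$ is large and $b\ge\log m$, the following both hold with probability at least $1/2$.*

1. *Each spin occurs in at most $c_\gamma\log m$ gates.*
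2. *For every $v\in\mathbb R^m$ with $\|v\|\le1$,*
$$\#\big\{u:|\langle v,W(u)\rangle|>c_\gamma\sqrt b\,\log^2m\big\}\le4m\,2^{h(\gamma)b}.$$

The proof is in the appendix. Up to logarithms, the second statement says that correlation $\sqrt{b/m}$ with a codeword nearly determines the message. This rate is what produces the sharp exponent below.

## 3 Theoretical Analysis

We begin with the benchmarks. The first is the classical $\chi^2$ rate (Ingster and Suslina, 2003).

**Theorem 5.** *On every instance, the test that rejects when $\|Ky\|^2>n-1+\sqrt{6n}$ has radius $4n^{1/4}$, and the estimator $\hat\beta=y$ has risk $n$. On every rigid instance, there is a test with radius $2$ and an estimator with risk $2$.*

The proof is in the appendix. Whenever $\mathcal C(\rho)$ is nonempty, the minimax radius and risk are bounded below by positive constants. Efficient procedures thus never lose more than factors of order $n^{1/4}$ and $n$.

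Our main theorem applies to any class of graphs that can represent spin systems. A *realization with overhead $\kappa\ge1$* is a polynomial-time map that sends a spin system of size $N$ to an instance on $n\le N^{\kappa+o(1)}$ vertices, together with an $n\times N$ matrix $U$ having orthonormal columns. We require every sufficiently large rigid system to be sent to a rigid instance, with
$$\theta=\pm Uz_*/\sqrt N.\tag{3}$$

**Theorem 6.** *Assume rETH. Let $\mathcal G$ be the family of rigid instances obtained from rigid systems by a realization with overhead $\kappa$, and let $\delta>0$.*

1. *No test running in time $2^{n^{1/(2\kappa)}}$ has radius $n^{1/(4\kappa)-\delta}$ on all sufficiently large members of $\mathcal G$.*
2. *If $\delta<1/\kappa$, no estimator running in time $2^{n^{1/\kappa-\delta}}$ has risk $n^{1/\kappa-\delta}$ on all sufficiently large members of $\mathcal G$.*

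*Proof.* We use the following consequence of Lemma 3 and Proposition 4, which is proved in the appendix.

**Lemma 7.** *Let $0<\alpha<\alpha'<1$. Suppose that, on every sufficiently large rigid system of size $N$, an algorithm runs in time $2^{N^\alpha}$ and returns, with probability at least $\exp(-N^\alpha)$, a vector $v$ satisfying $\|v\|\le1$ and $|\langle v,z_*\rangle|\ge N^{\alpha'/2}$. Then rETH is false.*

Suppose that a test as in the first statement exists. Decreasing $\delta$ only weakens this supposition, so assume $\delta<1/(4\kappa)$. Given a rigid system, compute its realization and put $\eta=n^{1/(4\kappa)-\delta}$. For large $N$ we have $1\le\eta\le N^{1/4-\delta/2}$.

Since $0\in\Theta_0$, $\eta\theta\in\Theta_1$ and $\|K\eta\theta\|=\eta$, Lemma 1 applies. Let $v$ be its output. Then $\|U^\top v\|\le1$, and by (3), with probability at least $e^{-2\eta^2}/(72\eta^2)$,
$$|\langle U^\top v,z_*\rangle|=\sqrt N\,|\langle v,\theta\rangle|\ge\frac{N^{1/4+\delta/2}}{24}.$$
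The running time is $2^{N^{1/2+o(1)}}$. Hence the hypothesis of Lemma 7 holds with $\alpha=1/2+\delta/4$ and $\alpha'=1/2+\delta/2$, contradicting rETH.

For the second statement, put $R=n^{1/\kappa-\delta}\le N^{1-\delta+o(1)}$. Lemma 2 gives a unit vector $v$ with $|\langle U^\top v,z_*\rangle|\ge\sqrt N/3$, with probability at least $e^{-16R}/2$. Now Lemma 7 applies with $\alpha=1-\delta/2$ and $\alpha'=1-\delta/4$. ∎

The reduction uses only the two parameter values $0$ and $\eta\theta$. The lower bound for tests therefore holds even when the background level and the size of the jump are known.

For comparison, we record a consequence of Lemma 1 that needs neither rETH nor a special graph.

**Theorem 8.** *Suppose that $\mathcal C(\rho)$ contains a set of size $n/2$ and that $T$ has radius $\eta\ge1$ on $(G,\rho)$. With $e^{O(\eta^2)}\operatorname{poly}(n)$ time and calls to $T$, one can find, with probability at least $2/3$, a set $S$ such that*
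$$\operatorname{sp}(S)=O(\eta^2\rho),\qquad \min\{|S|,|\bar S|\}=\Omega(n/\eta^2).$$

The proof, given in the appendix, adds one minimum cut computation of the kind used by Andersen and Lang (2008). Relaxations of sparsest cut are known to give tests, and Theorem 8 is a converse: a test of constant radius finds a balanced cut of sparsity $O(\rho)$.

## 4 Specific Graph Models

We now construct two realizations. Both propositions are proved in the appendix.

### 4.1 Simple Graphs

Write a spin system as $Az=0$, and put
$$J=A^\top A,\qquad \Delta=\lceil36\log^2N\rceil,\qquad q=12\Delta.$$
The restrictions on spin systems give $\sum_{j\ne i}|J_{ij}|\le\Delta$ for every $i$.

For each spin $i$ take two sets $V_i^+$ and $V_i^-$ of $q$ vertices, so that $n=2qN$. Define an auxiliary graph with two kinds of edges.

- *Heavy* edges join every vertex of $V_i^+$ to every vertex of $V_i^-$.
- For $i<j$ with $J_{ij}\ne0$, *light* edges form a matching of size $|J_{ij}|$ between $V_i^+$ and $V_j^{\operatorname{sign}J_{ij}}$.

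Let $G$ be the complement of the auxiliary graph. If there are $e_1$ light edges, set
$$E_0=2e_1+\operatorname{tr}J,\qquad \rho=n-2q-E_0/n.$$
The $i$th column of $U$ equals $\pm1/\sqrt{2q}$ on $V_i^\pm$ and vanishes elsewhere.

**Proposition A.** *This construction is a realization with overhead $1$.*

Theorems 5 and 6 now determine both exponents.

**Corollary 9.** *Assume rETH and let $0<\delta<1$. There is a family of instances on simple graphs, each with minimax radius and minimax risk at most $2$, such that*

1. *no test running in time $2^{\sqrt n}$ has radius $n^{1/4-\delta}$ on all sufficiently large members;*
2. *no estimator running in time $2^{n^{1-\delta}}$ has risk $n^{1-\delta}$ on all sufficiently large members.*

*The exponents $1/4$ and $1$ cannot be increased.*

### 4.2 Graphs of Bounded Degree

The preceding graphs are dense. We can make both the degree and the sparsity small by replacing vertices with expanders.

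**Lemma 10** (Alon, 2021). *For every $d\ge3$, every $\varepsilon>0$ and all sufficiently large $Q$ with $dQ$ even, one can construct in polynomial time a $d$-regular graph on $Q$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $2\sqrt{d-1}+\varepsilon$.*

For $d=14$ the eigenvalue bound can be taken below $8$. Every set of $j\le Q/2$ vertices then has at least $3j$ boundary edges.

Fix $\omega\in(0,1)$, start from the instance of Section 4.1, and put $Q=\lceil n^{1+\omega}\rceil$. Replace each vertex by a copy of this expander, which we call a *cloud*. Replace each edge by one edge between the corresponding clouds, using each cloud vertex at most once. The new graph has $n'=nQ$ vertices and maximum degree at most $15$. Set $\rho'=\rho/Q\le n^{-\omega}$. Obtain $U'$ from $U$ by repeating each row $Q$ times and dividing by $\sqrt Q$.

**Proposition B.** *This construction is a realization with overhead $2+\omega$.*

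**Corollary 11.** *Assume rETH and let $0<\delta<1/8$. There is a family of instances with maximum degree at most $15$, with $\rho\le n^{-\delta/3}$, and with minimax radius and risk at most $2$, such that no polynomial-time test has radius $n^{1/8-\delta}$, and no polynomial-time estimator has risk $n^{1/2-\delta}$, on all sufficiently large members.*

*Proof.* Take $\omega=\delta$ and $\kappa=2+\delta$. Then $1/(4\kappa)\ge1/8-\delta/16$ and $1/\kappa\ge1/2-\delta/4$. Apply Theorem 5, and Theorem 6 with $\delta/2$ in place of $\delta$. ∎

## 5 Discussion

Under rETH, no efficient test or estimator for signals with a sparse cut is close to minimax on every graph. In the worst case, using the graph cannot improve on ignoring it by a polynomial factor, even when the statistical problem has dimension two. Guarantees for tractable scan statistics must therefore restrict the graph or weaken the benchmark.

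Two limitations remain. Our hard instances depend on the exact value of $\rho$. They do not rule out an efficient test that competes with the minimax radius at a larger sparsity, such as $2\rho$, although Theorem 8 applies to such a test. We also do not know whether the exponents in Corollary 11 are optimal.

## 6 Appendix

### 6.1 Proofs in Section 2

We use the following bound twice. If $X$ is binomial, then $\mathbb Ee^X\le e^{2\mathbb EX}$, and hence
$$\mathbb P(X\ge2\mathbb EX+x)\le e^{-x}.\tag{4}$$

**Lemma 12.** *Let $m\ge4$. Let $\Omega$ be a set of size at most $m^3$, and let $\mathcal F$ be a family of at most $2^b$ functions from $\Omega$ to $\{\pm1\}$. Draw $\tau,\tau_1,\dots,\tau_d$ independently and uniformly from $\Omega$, where $d\le m$. With probability at least $1-(1+\log_2m)e^{-b}$, every $f$ in the convex hull of $\mathcal F$ satisfies*
$$\sum_{i=1}^df(\tau_i)^2\le c_0\big(d\,\mathbb Ef(\tau)^2+b\log^2m\big),$$
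*where $c_0$ is an absolute constant.*

*Proof.* Let $t$ range over $1,\frac12,\frac14,\dots$, stopping at the first value that is at most $m^{-1/2}$. There are at most $1+\log_2m$ such values. Put $r_t=\lceil128t^{-2}\log m\rceil$, and let $\mathcal F_t$ be the set of averages of $r_t$ members of $\mathcal F$, with repetition allowed. Thus $|\mathcal F_t|\le2^{br_t}$.

Given $f$ in the convex hull, sample $r_t$ members according to its weights. By Hoeffding's inequality, their average differs from $f$ by more than $t/4$ at a given point with probability at most $2m^{-4}$. A union bound over $\Omega$ shows that some $g\in\mathcal F_t$ satisfies $\|f-g\|_\infty\le t/4$.

By (4), except with probability $2^{br_t}e^{-2br_t}\le e^{-b}$, every $g\in\mathcal F_t$ satisfies
$$\#\{i:|g(\tau_i)|\ge3t/4\}\le2d\,\mathbb P(|g(\tau)|\ge3t/4)+2br_t.$$
Suppose this holds for all $t$. Then every $f$ in the convex hull satisfies
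$$\#\{i:|f(\tau_i)|\ge t\}\le2d\,\mathbb P(|f(\tau)|\ge t/2)+2br_t.$$
For $|x|\le1$ we have
$$x^2\le\frac1m+\sum_t4t^2\,\mathbb 1\{|x|\ge t\},\qquad \sum_t4t^2\,\mathbb 1\{|x|\ge t/2\}\le22x^2.$$
Consequently $\sum_if(\tau_i)^2\le1+44d\,\mathbb Ef(\tau)^2+8b\sum_tt^2r_t$. The last sum is $O(\log^2m)$. ∎

**Proof of Proposition 4.** Implicit constants in this proof depend only on $\gamma$. Put $d_0=b$, and note that $\ell\le\log_2m$.

*Occurrences.* The number of times a product spin is chosen as an input is binomial with mean at most $6\Gamma$. By (4), with probability at least $1-2m^{-2}$, all these numbers are at most $F=12\Gamma+3\log m$. This gives the first statement.

*Pairwise correlations.* Write $p_{j,i}(u)$ for the product spins of layer $j$. Each is a monomial in $u$, so $p_{j,i}(u)p_{j,i}(u')=p_{j,i}(uu')$, where $uu'$ is the coordinatewise product. Put
$$\phi_j(x)=\frac1{d_j}\sum_ip_{j,i}(x).$$
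Given the earlier layers, $\phi_j(x)$ is an average of $d_j$ independent signs with mean $\phi_{j-1}(x)^3$. Since $d_j\gamma^22^{-j}/2\ge2b$, Hoeffding's inequality shows that, with probability at least $1-2\ell e^{-b}$,
$$|\phi_j(x)-\phi_{j-1}(x)^3|\le\gamma2^{-j/2}\quad\text{for all }j\ge1\text{ and }x\in\{\pm1\}^b.\tag{5}$$

Define $a_0=1-2\gamma$ and $a_j=a_{j-1}^3+\gamma2^{-j/2}$. Because $(1-2\gamma)^3+\gamma\le1-2\gamma$, we have $a_j\le1-2\gamma$ for all $j$. Hence $a_j\le(1-2\gamma)^2a_{j-1}+\gamma2^{-j/2}$, so $a_j\to0$. Once the terms are at most $1/2$, we have $a_j\le a_{j-1}/4+\gamma2^{-j/2}$. It follows that $a_j=O(2^{-j/2})$.

Call two messages $u,u'$ *far* if their Hamming distance lies in $[\gamma b,(1-\gamma)b]$. In that case $|\phi_0(uu')|\le a_0$, and (5) gives $|\phi_j(uu')|\le a_j$ for all $j$. Each message fails to be far from at most $2\cdot2^{h(\gamma)b}$ messages.

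*Averages over large sets.* Apply Lemma 12 to each layer $j\ge1$, conditionally on the earlier layers. Take $\Omega$ to be the set of ordered triples of indices in layer $j-1$, and take the functions
$$f_u(i,i',i'')=p_{j-1,i}(u)\,p_{j-1,i'}(u)\,p_{j-1,i''}(u).$$
The total failure probability, including the earlier events, is $O(e^{-b}\log^2m+m^{-2})$. This is below $1/2$ for large $m$. Assume that no failure occurs.

Let $\mathcal S$ be any set of at least $2m\,2^{h(\gamma)b}$ messages. For a spin $a$, write $\bar a$ for its average over $u\in\mathcal S$. Two independent uniform elements $u,u'$ of $\mathcal S$ are far with probability at least $1-1/m$. So the average $f$ of $f_u$ over $\mathcal S$ satisfies
$$\mathbb E_\tau f(\tau)^2=\mathbb E_{u,u'}\,\phi_{j-1}(uu')^3\le a_{j-1}^3+1/m.$$
Since $d_ja_{j-1}^3=O(b)$ and $d_j\le m$, Lemma 12 yields
$$\sum_i\bar p_{j,i}^{\,2}=O(b\log^2m).$$
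For $j=0$ the same sum is at most $b$.

By (2), the majority spin of a gate satisfies $\bar w=(\bar a+\bar a'+\bar a''-\bar p)/2$. Thus $\bar w^2\le\bar a^2+\bar a'^2+\bar a''^2+\bar p^2$. Summing over all gates, the average $\bar W$ of $W(u)$ over $\mathcal S$ satisfies
$$\|\bar W\|^2\le(F+2)\sum_{j=0}^\ell\sum_i\bar p_{j,i}^{\,2}\le c_\gamma^2\,b\log^4m$$
for a suitable $c_\gamma$.

Now fix $v$ with $\|v\|\le1$. If the set $\{u:\langle v,W(u)\rangle>c_\gamma\sqrt b\log^2m\}$ had at least $2m\,2^{h(\gamma)b}$ elements, taking it as $\mathcal S$ would contradict the last display. Applying the same argument to $-v$ proves the second statement. ∎

### 6.2 Proofs in Section 3

**Proof of Theorem 5.** If $\|K\beta\|=t$, then $\|Ky\|^2-(n-1)$ has mean $t^2$ and variance at most $2n+4t^2$. Under the null, Chebyshev's inequality bounds the rejection probability by $1/3$. If $t\ge4n^{1/4}$ and $n\ge2$, it bounds the acceptance probability by
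$$\frac{2n+4t^2}{(t^2-\sqrt{6n})^2}\le\frac{1/128+1/(4\sqrt n)}{(1-\sqrt6/16)^2}<\frac13.$$
The estimator $y$ has risk $n$.

On a rigid instance, $\Theta_0\cup\Theta_1$ is the plane spanned by $\mathbf 1$ and $\theta$. Projection onto this plane has risk $2$. The test that rejects when $|\langle\theta,y\rangle|>1$ has size below $1/3$, and has power above $2/3$ when $\|K\beta\|\ge2$. ∎

**Proof of Lemma 7.** We use two published results.

- *Sparsification* (Impagliazzo, Paturi and Zane, 2001). For every $\varepsilon>0$, a 3-CNF formula on $k$ variables can be written, in time $2^{\varepsilon k}\operatorname{poly}(k)$, as a disjunction of at most $2^{\varepsilon k}$ 3-CNF formulas on the same variables, each with $O_\varepsilon(k)$ clauses.
- *Isolation* (Calabro et al., 2008). Suppose that, for every $\varepsilon>0$, satisfiability of 3-CNF formulas with at most one satisfying assignment can be decided in randomized time $O(2^{\varepsilon k})$. Then the same is true for all 3-CNF formulas, so rETH fails.

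Sparsifying a uniquely satisfiable formula produces formulas with at most one solution each, and at least one of them is satisfiable. It therefore suffices to prove the following for each fixed $\gamma\in(0,1/4]$: the solution of a uniquely satisfiable formula with $O(k)$ clauses can be found, with probability at least $2/3$, in time $2^{2h(\gamma)k+o(k)}$. All subroutines are stopped at their time limits and all proposed assignments are checked, so unsatisfiable inputs cause no errors.

Choose $\alpha<\alpha_1<\alpha_2<\alpha'$. Apply Lemma 3 to obtain equations in $M=O(k)$ spins, which we call the *core*. Put $b=\lceil k^{\alpha_1/\alpha_2}\rceil$, and cover $\{1,\dots,k\}$ by $\lceil k/b\rceil$ blocks of size $b$. Let $\ell$ be the least number of encoder layers for which $m\ge k^{1/\alpha_2}$, and put $N=M+m$. Then $N\asymp k^{1/\alpha_2}$, so for large $k$,
$$N^\alpha=o(b),\qquad b=o(k),\qquad \sqrt M+c_\gamma\sqrt b\log^2m<N^{\alpha'/2}.\tag{6}$$

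For each block $I$, independently perform these steps.

1. Attach a fresh random encoder to the core, with message spins $(z_i)_{i\in I}$.
2. Run the assumed algorithm on the resulting equations. Let $v'$ be the restriction of its output $v$ to the $m$ new spins.
3. Enumerate all $2^b$ messages, and list those with $|\langle v',W(u)\rangle|>c_\gamma\sqrt b\log^2m$.
4. Guess the variables in $I$ by choosing uniformly from the list, if it is nonempty.

With probability at least $1/2$, the encoder satisfies Proposition 4. The combined equations then form a spin system when $k$ is large. This system is rigid, because the formula has one solution and the gates determine the new spins. Normalize its solution $z_*$ by $z_0=1$, and let $u_*$ be its restriction to $I$.

With conditional probability at least $\exp(-N^\alpha)$, we have $\|v\|\le1$ and $|\langle v,z_*\rangle|\ge N^{\alpha'/2}$. The core contributes at most $\sqrt M$ to this inner product. By (6), $u_*$ is then on the list, which has at most $4m\,2^{h(\gamma)b}$ entries. The guess for $I$ is therefore correct with probability at least
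$$\frac{\exp(-N^\alpha)}{8m\,2^{h(\gamma)b}}=2^{-h(\gamma)b-o(b)}.$$

All blocks are guessed correctly with probability at least $2^{-h(\gamma)k-o(k)}$. One complete attempt takes time $(2^b+2^{N^\alpha})\operatorname{poly}(k)=2^{o(k)}$. Making $\lceil2^{2h(\gamma)k}\rceil$ attempts finds the solution with probability tending to one. Since $h(\gamma)\to0$ as $\gamma\to0$, the lemma follows. ∎

**Proof of Theorem 8.** Let $C\in\mathcal C(\rho)$ have size $n/2$, and put $s=\mathbf 1_C-\mathbf 1_{\bar C}$ and $\varepsilon=1/(24\eta)$. Repeat the procedure of Lemma 1 $\lceil144\eta^2e^{2\eta^2}\rceil$ times. With probability at least $2/3$, one of the outputs satisfies $\langle v,s\rangle\ge\varepsilon\sqrt n$. We process every output as follows and check the resulting sets.

Form $v'$ by setting to zero the entries of $v$ that exceed $2/(\varepsilon\sqrt n)$ in absolute value. Since $\|v\|\le1$, the removed entries have total absolute value at most $\varepsilon\sqrt n/2$. Put $x=Kv'$ and $x(S)=\sum_{i\in S}x_i$. For a successful output,
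$$x(V)=0,\qquad \|x\|_\infty\le\frac4{\varepsilon\sqrt n},\qquad x(C)=\frac{\langle v',s\rangle}2\ge\frac{\varepsilon\sqrt n}4.$$
Let $\lambda=2\rho\sqrt n/\varepsilon$. One minimum cut computation finds a set $S$ minimizing $|\partial S|-\lambda x(S)$. Comparing with $C$, for which $|\partial C|\le\rho n/4$, gives
$$|\partial S|+\frac{\rho n}4\le\lambda x(S)\le\frac{8\rho}{\varepsilon^2}\min\{|S|,|\bar S|\}.$$
Hence $\min\{|S|,|\bar S|\}\ge\varepsilon^2n/32$ and $\operatorname{sp}(S)\le16\rho/\varepsilon^2$. ∎

### 6.3 Proofs in Section 4

**Proof of Proposition A.** The construction takes polynomial time, $n=O(N\log^2N)$, and the columns of $U$ are orthonormal. Suppose that the system is rigid.

Let $L_0$ and $L_1$ be the Laplacians of the heavy and light edges. Every light degree is at most $\Delta$, so $0\preceq L_1\preceq2\Delta K$. The Laplacian of $G$ is $nK-L_0-L_1$. By (1), a nonconstant $s\in\{\pm1\}^V$ defines a member of $\mathcal C(\rho)$ exactly when
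$$\mathcal R(s):=\frac{s^\top(L_0+L_1)s}{s^\top Ks}\ge2q+\frac{E_0}n.\tag{7}$$

For $z\in\{\pm1\}^N$, let $s_z$ equal $\pm z_i$ on $V_i^\pm$. Then $s_z^\top Ks_z=n$ and $s_z^\top L_0s_z=2qn$, while
$$s_z^\top L_1s_z=2e_1-2\sum_{i<j}J_{ij}z_iz_j=E_0-\|Az\|^2.\tag{8}$$
Thus $s_z$ satisfies (7) if and only if $Az=0$. We show that no other $s$ satisfies it.

Let $a_i^\pm$ be the mean of $s$ on $V_i^\pm$. Define
$$c_i=\frac{a_i^++a_i^-}2,\qquad t_i=\frac{|a_i^+-a_i^-|}2,\qquad \zeta=1-\frac1N\sum_it_i.$$
Since $|c_i|+t_i\le1$, the overall mean $\bar s=N^{-1}\sum_ic_i$ satisfies $|\bar s|\le\zeta$. Choose $z_i$ to be the sign of $a_i^+-a_i^-$, breaking ties arbitrarily. The Hamming distance from $s$ to $s_z$ is $\sum_iq(1-t_i)=n\zeta/2$.

For the heavy edges, use $a_i^+a_i^-=c_i^2-t_i^2$, Jensen's inequality and $t_i^2\le t_i$ to obtain
$$s^\top L_0s=qn\Big(1-\frac1N\sum_ic_i^2+\frac1N\sum_it_i^2\Big)\le qn\big((1-\bar s^2)+(1-\zeta)\big).$$
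Since $s^\top Ks=n(1-\bar s^2)$ and $|\bar s|\le\zeta$, this gives
$$\frac{s^\top L_0s}{s^\top Ks}\le q+\frac q{1+\zeta}\le2q-6\Delta\zeta.\tag{9}$$

If $\zeta>1/2$, then $\mathcal R(s)\le2q-3\Delta+2\Delta<2q$. So (7) fails, because $E_0\ge0$.

If $\zeta\le1/2$, put $X=s_z^\top L_1s_z/n\in[0,2\Delta]$. Changing one sign changes the light quadratic form by at most $4\Delta$. Therefore
$$\frac{s^\top L_1s}{s^\top Ks}\le\frac{X+2\Delta\zeta}{1-\zeta^2}\le(X+2\Delta\zeta)(1+\zeta)\le X+5\Delta\zeta.$$
Combining this with (8) and (9),
$$\mathcal R(s)\le2q+\frac{E_0-\|Az\|^2}n-\Delta\zeta.$$
Hence (7) forces $\zeta=0$ and $Az=0$, that is, $s=\pm s_{z_*}$.

Both sides of this cut have $n/2$ vertices. Each vertex of $G$ has at most $13\Delta$ non-neighbors, so for large $N$ both sides induce connected subgraphs, and $G$ is connected. Finally, $s_{z_*}/\sqrt n=Uz_*/\sqrt N$, which is (3). ∎

**Proof of Proposition B.** We have $n'\le N^{2+\omega+o(1)}$, and $U'$ has orthonormal columns. Suppose that the system is rigid. For a vertex set $S$ of the new graph, put
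$$D(S)=|\partial S|-\rho'\,\frac{|S||\bar S|}{n'}.$$
A nonempty proper set belongs to $\mathcal C(\rho')$ exactly when $D(S)\le0$.

If $S$ is the union of the clouds over a set $C\subseteq V$, then $D(S)=|\partial C|-\rho|C||\bar C|/n$. By the proof of Proposition A, this is nonnegative. It vanishes only when $C$ is $\emptyset$, $V$, $C_*$ or $\bar C_*$.

For general $S$, move the minority vertices of each cloud to the majority side. Suppose that $j$ vertices move, and call the resulting union of clouds $S'$. By expansion, $S$ cuts at least $3j$ edges inside clouds, whereas $S'$ cuts none. The number of cut edges between clouds changes by at most $j$. The quantity $|S||\bar S|/n'$ also changes by at most $j$. Since $0\le\rho'\le1$,
$$D(S)\ge D(S')+3j-j-j\ge j.$$
Thus $\mathcal C(\rho')$ consists exactly of the two unions of clouds over $C_*$ and $\bar C_*$. They have equal size and induce connected subgraphs, and their signal direction is $\pm U'z_*/\sqrt N$. ∎
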